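\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\KK}{\mathbb K}
\newcommand{\NN}{\mathbb N}
\newcommand{\HH}{\widetilde H}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\height}{height}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Subadditivity of the regularity of binomial edge ideals]{Subadditivity and a zero forcing bound for the regularity of binomial edge ideals}
\author{Claude}
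\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove LaClair's conjecture that the Castelnuovo--Mumford regularity of $S/J_G$ is subadditive under unions of graphs. In fact, we show that identifying two vertices never increases the regularity. We also prove that $\reg S/J_G\leq n-Z(G)$ for every graph $G$ on $n$ vertices, where $Z(G)$ is the zero forcing number. Each of these results implies the bound by the number $c(G)$ of maximal cliques, and the second also implies the known bounds by clique disjoint edge sets, by the height and by the clique number. Both are proved for generalized binomial edge ideals. Moreover, we classify all graphs with $\reg S/J_G=c(G)$. Finally, we determine the regularity of split graphs in terms of edge ideals, and deduce that it depends on the characteristic of the field even for chordal graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

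Binomial edge ideals go back to Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} and to Ohtani \cite{O}. Given a graph $G$ on $\{1,\ldots,n\}$ and a field $\KK$, the \emph{binomial edge ideal} $J_G$ is the ideal of $S=\KK[x_1,\ldots,x_n,y_1,\ldots,y_n]$ generated by the minors $x_iy_j-x_jy_i$ with $\{i,j\}\in E(G)$. Much of the work on these ideals concerns the \emph{regularity}
\[
\reg S/J_G=\max\{j-i:\beta_{i,j}(S/J_G)\neq0\}.
\]

Matsuda and Murai \cite{MM} proved that $\mathcal L(G)\leq\reg S/J_G\leq n-1$, where $\mathcal L(G)$ is obtained by adding up, over the components of $G$, the length of a longest induced path. Saeedi Madani and Kiani \cite{SK} conjectured that the number $c(G)$ of maximal cliques is also an upper bound. Rouzbahani Malayeri, Saeedi Madani and Kiani proved this for chordal graphs in \cite[Theorem~3.5]{RSK1}. They later proved $\reg S/J_G\leq\eta(G)\leq c(G)$ for all graphs \cite{RSK2}, where $\eta(G)$ is the largest number of edges no two of which lie in a common clique. Ene, Rinaldo and Terai \cite{ERT} obtained the bound $n-\omega(G)+1$ for connected graphs, where $\omega(G)$ is the clique number. LaClair \cite{L2} obtained the bound $\height J_G$, and the bound $a+2b$ when $E(G)$ is covered by $a$ cliques and $b$ stars. He asked whether the largest number $p(G)$ of edges in a union of vertex disjoint paths is an upper bound as well \cite[Question~4.1]{L2}.

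A complete graph has regularity at most one, so the bound $c(G)$ is a special case of the following statement. It is modelled on a theorem of Kalai and Meshulam \cite{KM} for squarefree monomial ideals.

\begin{Conjecture}[{\cite[Conjecture~1.2]{L2}}]\label{conj}
Let $H_1$ and $H_2$ be subgraphs of a graph $G$ with $E(G)=E(H_1)\cup E(H_2)$. Then
\[
\reg S/J_G\leq\reg S/J_{H_1}+\reg S/J_{H_2}.
\]
\end{Conjecture}

In \cite{L2} this was verified when $G$ is a closed graph, a block graph or a Cohen--Macaulay bipartite graph, and when $G$ is obtained by gluing $H_1$ and $H_2$ along a clique.

In this paper we prove Conjecture \ref{conj} for all graphs and all fields. We also prove that
\[
\reg S/J_G\leq n-Z(G),
\]
where $Z(G)$ is the zero forcing number. The right-hand side is at most each of the upper bounds listed above, including $p(G)$, so LaClair's question has a positive answer. Both results extend to the generalized binomial edge ideals of Rauh \cite{R}. For these, our bound improves the bound $(m-1)\eta(G)$ of \cite{AMS}, where $m$ is the number of rows.

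We then turn to exact values. The graphs with $\mathcal L(G)=\reg S/J_G=c(G)$ were described in \cite{RSK1} in the chordal case, and by Erey, Ergen and Hibi \cite{EEH} in general. We classify the graphs with $\reg S/J_G=c(G)$, with no condition on $\mathcal L(G)$. Combinatorial formulas for the regularity are known for closed graphs \cite{EZ} and for block graphs \cite{L1}. We show that no formula depending only on $G$ exists for chordal graphs.

The sections are arranged as follows. Section \ref{preliminaries} fixes notation and collects facts on Stanley--Reisner modules. In Section \ref{subadditivity} we express the regularity through certain simplicial complexes on $V(G)$, show in Theorem \ref{identify} that it does not increase when two vertices are identified, and deduce Conjecture \ref{conj}. The zero forcing bound is Theorem \ref{forcing} of Section \ref{zero}, where we also compare it with the earlier bounds. Section \ref{equality} contains the classification, Theorem \ref{classification}. In Section \ref{split} we treat split graphs and give a chordal graph on $16$ vertices whose regularity is $5$ in characteristic two and $4$ otherwise.

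\section{Preliminaries}\label{preliminaries}

Graphs are finite and simple, apart from the auxiliary multigraphs of Section \ref{equality}. For $\sigma\subseteq V(G)$ we write $G[\sigma]$ for the induced subgraph on $\sigma$. We write $N_G(v)$ for the set of neighbors of $v$, and put $N_G[v]=N_G(v)\cup\{v\}$ and $N_G[\sigma]=\bigcup_{v\in\sigma}N_G[v]$. A vertex is \emph{free} if its neighbors form a clique.

Fix an integer $m\geq2$ and put $k=m-1$. The \emph{generalized binomial edge ideal} $J_{m,G}$ is the ideal of $S_m=\KK[x_{i,v}:0\leq i\leq k,\ v\in V(G)]$ generated by all $x_{i,u}x_{j,v}-x_{j,u}x_{i,v}$ with $\{u,v\}\in E(G)$. We set
\[
\reg_m(G)=\reg S_m/J_{m,G},
\]
so that $\reg_2(G)=\reg S/J_G$. This number is additive over disjoint unions, and is unchanged by adding isolated vertices or by extending the field. We use the theorem of Conca and Varbaro \cite[Corollary~2.7]{CV}: if a homogeneous ideal $I$ of a polynomial ring $R$ has a squarefree initial ideal $\ini(I)$, then $\reg R/I=\reg R/\ini(I)$.

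A \emph{simplicial complex} on a finite set $V$ is a family $\Delta$ of subsets of $V$ which is closed under taking subsets. We allow the empty family, and we do not require singletons to be faces. For $\sigma\subseteq V$ and $v\in V$ put
\begin{gather*}
\lk_\Delta\sigma=\{\tau\subseteq V\setminus\sigma:\tau\cup\sigma\in\Delta\},\qquad \Delta-v=\{\tau\in\Delta:v\notin\tau\},\\
\partial_v\Delta=(\Delta-v)\setminus\lk_\Delta v.
\end{gather*}
We call $v$ a \emph{cone point} if $\partial_v\Delta=\emptyset$. A complex with a cone point is acyclic. Homology is taken with coefficients in $\KK$, and there is a long exact sequence
\begin{equation}\label{les}
\cdots\to\HH_j(\Delta-v)\to\HH_j(\Delta)\to\HH_{j-1}(\lk_\Delta v)\to\HH_{j-1}(\Delta-v)\to\cdots.
\end{equation}

A family $\Sigma$ of subsets of $V$ is \emph{convex} if $\sigma\subseteq\rho\subseteq\tau$ and $\sigma,\tau\in\Sigma$ imply $\rho\in\Sigma$. Its \emph{Stanley--Reisner module} $\KK[\Sigma]$ is the graded $\KK[z_v:v\in V]$-module whose basis consists of the monomials with support in $\Sigma$; a product whose support is not in $\Sigma$ is zero. We write $\reg\Sigma$ for $\reg\KK[\Sigma]$, with $\reg\emptyset=-\infty$. Enlarging $V$ does not change this number. For a simplicial complex, $\KK[\Delta]$ is the Stanley--Reisner ring, and Hochster's formula gives
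\begin{equation}\label{hochster}
\reg\Delta=\max\{j:\HH_{j-1}(\Delta|_W)\neq0\text{ for some }W\subseteq V\}.
\end{equation}
For $v\notin V$ put $v*\Sigma=\{\sigma\cup\{v\}:\sigma\in\Sigma\}$. Then $\KK[v*\Sigma]=z_v\KK[\Sigma][z_v]$, and so
\begin{equation}\label{shift}
\reg(v*\Sigma)=\reg\Sigma+1.
\end{equation}
A subfamily $\Sigma'\subseteq\Sigma$ is \emph{upper} in $\Sigma$ if $\sigma\in\Sigma'$ and $\sigma\subseteq\tau\in\Sigma$ imply $\tau\in\Sigma'$.

\begin{Lemma}\label{ses}
Let $\Sigma'$ be upper in a convex family $\Sigma$, and let $\Sigma''=\Sigma\setminus\Sigma'$. Then $\Sigma'$ and $\Sigma''$ are convex, and the following hold:
\begin{enumerate}
\item[(a)] $\reg\Sigma\leq\max\{\reg\Sigma',\reg\Sigma''\}$, with equality if $\Sigma''$ is also upper in $\Sigma$.
\item[(b)] $\reg\Sigma'\leq\max\{\reg\Sigma,\reg\Sigma''+1\}$.
\item[(c)] $\reg\Sigma''\leq\max\{\reg\Sigma,\reg\Sigma'-1\}$.
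\end{enumerate}
\end{Lemma}

\begin{proof}
Convexity is immediate. The sequence $0\to\KK[\Sigma']\to\KK[\Sigma]\to\KK[\Sigma'']\to0$ is exact, and it splits if $\Sigma''$ is upper. Now apply \cite[Corollary~18.7]{P}.
\end{proof}

The next lemma is a precise form of the familiar deletion--link inequality.

\begin{Lemma}\label{dellink}
Let $\Delta$ be a simplicial complex on $V$ and $v\in V$. Then
\[
\reg\Delta=\max\{\reg(\Delta-v),\reg\partial_v\Delta\}.
\]
Consequently $\reg\lk_\Delta v\leq\reg\Delta\leq\max\{\reg(\Delta-v),\reg\lk_\Delta v+1\}$. If $v$ is a cone point or $\{v\}\notin\Delta$, then $\reg\Delta=\reg(\Delta-v)$.
\end{Lemma}

\begin{proof}
View $\Delta-v$ and $\partial_v\Delta$ as families on $V\setminus\{v\}$. There is an exact sequence
\[
0\longrightarrow z_v\KK[\partial_v\Delta][z_v]\longrightarrow\KK[\Delta-v][z_v]\longrightarrow\KK[\Delta]\longrightarrow0.
\]
In the minimal multigraded resolutions of the first two modules, all basis elements have $z_v$-degree one and zero, respectively. Hence the entries of the comparison map are divisible by $z_v$, and the mapping cone is minimal. This gives the equality. The other statements follow from it and from Lemma \ref{ses}, since $\partial_v\Delta$ is upper in $\Delta-v$ with complement $\lk_\Delta v$.
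\end{proof}

\section{Subadditivity of the regularity}\label{subadditivity}

The goal of this section is Conjecture \ref{conj}. We first replace the ideal by a collection of simplicial complexes on the vertices of the graph.

\begin{Definition}
A \emph{weight} on $G$ is a vector $d=(d_v)\in\NN_0^{V(G)}$. The weight of a set $A$ of vertices is $d(A)=\sum_{v\in A}d_v$. We put
\[
\Delta_d(G)=\{\sigma\subseteq V(G):\text{every component of }G[\sigma]\text{ has weight at most }k\}.
\]
\end{Definition}

We keep the letter $d$ for restrictions of $d$, so that $\Delta_d(G)|_W=\Delta_d(G[W])$. We write $\mathbf e_v$ for the unit vector at $v$. Note that a free vertex of weight zero is a cone point of $\Delta_d(G)$.

The initial ideal in the next proposition is not new. It is the multigraded generic initial ideal found by Cartwright and Sturmfels \cite{CS} for complete graphs and by Conca, De Negri and Gorla \cite{CDG,CDG2} for $m=2$; for the general case see Conca, De Negri and Welker \cite{CDW}. We include a proof in the form that we need.

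\begin{Proposition}\label{gin}
Let $\KK$ be infinite. Then there are linear coordinates $\xi_{i,v}$ on $S_m$, where $0\leq i\leq k$ and $v\in V(G)$, and a term order for which $\ini(J_{m,G})$ equals
\[
M=\Big(\prod_{v\in A}\xi_{d_v,v}\ :\ G[A]\text{ is connected},\ 0\leq d_v\leq k,\ \sum_{v\in A}d_v>k\Big).
\]
\end{Proposition}

\begin{proof}
We begin with an interpolation fact. Let $\alpha_{i,j}$, for $0\leq i\leq k$ and $1\leq j\leq s$, be distinct scalars. Let $P(t_1,\ldots,t_s)$ be a symmetric polynomial of degree at most $k$ in each variable which vanishes at $(\alpha_{e_1,1},\ldots,\alpha_{e_s,s})$ whenever $e_1+\cdots+e_s\leq k$. Then $P=0$. This is clear if $s=0$ or $k=0$. Otherwise $P(\alpha_{0,1},t_2,\ldots,t_s)=0$ by induction on $s+k$, and by symmetry $P=Q\prod_j(t_j-\alpha_{0,1})$. The polynomial $Q$ is symmetric, has degree at most $k-1$ in each variable, and vanishes at those of the given points with $e_1\geq1$. So $Q=0$, again by induction.

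Now choose distinct $\alpha_{i,v}\in\KK$ and put $\xi_{i,v}=\sum_{j=0}^k\alpha_{i,v}^{\,j}x_{j,v}$. These forms are coordinates, by the Vandermonde determinant. Take a term order in them which refines the grading giving $\xi_{i,v}$ degree $i+1$. We also grade $S_m$ by $\deg x_{i,v}=\mathbf e_v$.

Let $G[A]$ be connected, and let $\lambda$ be a linear functional on the graded piece of degree $\sum_{v\in A}\mathbf e_v$ which vanishes on $J_{m,G}$. The polynomial
\[
P=\sum_{(j_v)}\lambda\Big(\prod_{v\in A}x_{j_v,v}\Big)\prod_{v\in A}t_v^{j_v}
\]
is invariant under the transpositions given by the edges of $G[A]$, hence symmetric. Its value at $(\alpha_{e_v,v})_{v\in A}$ is $\lambda(\prod_v\xi_{e_v,v})$. By the interpolation fact, the monomials $\prod_{v\in A}\xi_{e_v,v}$ with $\sum e_v\leq k$ span this graded piece modulo $J_{m,G}$. So every generator of $M$ is congruent to a combination of smaller monomials, that is, $M\subseteq\ini(J_{m,G})$.

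It remains to compare Hilbert functions. Let $a\in\NN_0^{V(G)}$ have support $U$, and let $C$ range over the components of $G[U]$. For a monomial of degree $a$ and $v\in U$, let $d_v$ be the largest $i$ such that $\xi_{i,v}$ divides it. The monomial lies outside $M$ exactly when $d(C)\leq k$ for all $C$. Given $d_v$, the number of choices for its factor of degree $a_v\mathbf e_v$ is the coefficient of $q^{d_v}$ in $(1-q)^{-a_v}$. Hence
\[
\dim_\KK(S_m/M)_a=\prod_C\binom{a(C)+k}{k}.
\]
On the other hand, send $x_{i,v}$ to a new variable $t_{i,C}$ if $v\in C$, and to zero if $v\notin U$. This map kills $J_{m,G}$ and sends $(S_m)_a$ onto a space of the same dimension as $(S_m/M)_a$. Therefore $M=\ini(J_{m,G})$.
\end{proof}

This leads to a formula for the regularity. A different formula of Hochster type, in terms of a poset of prime ideals, is due to \`Alvarez Montaner \cite{A} for $m=2$.

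\begin{Proposition}\label{formula}
For every graph $G$ we have $\reg_m(G)=\max_d\reg\Delta_d(G)$, where $d$ ranges over all weights on $G$. Equivalently, $\reg_m(G)$ is the largest $j$ such that $\HH_{j-1}(\Delta_d(G[W]))\neq0$ for some $W\subseteq V(G)$ and some $d\in\{0,\ldots,k\}^W$.
\end{Proposition}

\begin{proof}
The two statements are equivalent by \eqref{hochster}, since a vertex of weight greater than $k$ lies in no face. We may assume that $\KK$ is infinite. Let $\Gamma$ be the Stanley--Reisner complex of $M$, on the set of pairs $(i,v)$. By Proposition \ref{gin} and the theorem of Conca and Varbaro, $\reg_m(G)=\reg\Gamma$.

Whether a set of pairs is a face of $\Gamma$ depends only on the largest pair $(i,v)$ that it contains over each vertex $v$. So if a set $\Omega$ contains $(i,v)$ and $(j,v)$ with $i<j$, then $(i,v)$ is a cone point of the link of $(j,v)$ in $\Gamma|_\Omega$. By \eqref{les}, removing $(j,v)$ from $\Omega$ does not change the reduced homology of $\Gamma|_\Omega$. Thus in \eqref{hochster} it suffices to consider the sets $\Omega=\{(d_v,v):v\in W\}$. For these, $\Gamma|_\Omega\cong\Delta_d(G[W])$.
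\end{proof}

When two vertices are identified, two components may merge into one of too large a weight. The following lemma controls the faces which are lost in this way.

\begin{Lemma}\label{key}
Let $H$ be a graph with a weight $d$, let $u\neq v$ be vertices, and let $0\leq a,b\leq k$. Let $\Sigma_{a,b}$ be the family of all $\sigma\in\Delta_d(H)$ such that $u$ and $v$ lie in different components of $H[\sigma]$, of weights $a$ and $b$ respectively. Then $\Sigma_{a,b}$ is convex and
\[
\reg\Sigma_{a,b}\leq\reg_m(H)+2.
\]
\end{Lemma}

\begin{proof}
Convexity is clear. Put $r=\reg_m(H)$. The family $\Sigma_{a,b}$ for $d$ is the family $\Sigma_{k,k}$ for the weight $d+(k-a)\mathbf e_u+(k-b)\mathbf e_v$. So we may assume that $a=b=k$.

For any weight $f$ let $\Theta_f=\Delta_f(H)\setminus\Delta_{f+\mathbf e_u}(H)$. It consists of the faces of $\Delta_f(H)$ which contain $u$ and in which the component of $u$ has $f$-weight exactly $k$. By Proposition \ref{formula} and Lemma \ref{ses}(b),
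\begin{equation}\label{theta}
\reg\Theta_f\leq r+1.
\end{equation}

First take $f=d+\mathbf e_v$. Let $\Pi$ be the family of those $\sigma\in\Theta_f$ in which the component of $u$ does not contain $v$. Clearly $\Theta_f\setminus\Pi$ is upper in $\Theta_f$. The family $\Pi$ is upper as well: the component of $u$ already has $f$-weight $k$, so it cannot acquire the vertex $v$, whose $f$-weight is positive. By Lemma \ref{ses}(a) and \eqref{theta},
\begin{equation}\label{pi}
\reg\Pi\leq r+1.
\end{equation}

Next take $f=d$. Let $\Upsilon$ be the family of those $\sigma\in\Theta_d$ which contain $v$ and in which the component of $v$ has $d$-weight $k$. It is upper in $\Theta_d$. Its complement consists of those $\sigma\in\Theta_d$ for which either $v\notin\sigma$ or the component of $v$ has $d$-weight at most $k-1$. This complement is exactly $\Pi$. So Lemma \ref{ses}(b), \eqref{theta} and \eqref{pi} give $\reg\Upsilon\leq r+2$.

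Finally, $\Upsilon$ is the disjoint union of $\Sigma_{k,k}$ and the family of its members in which $u$ and $v$ lie in the same component. Both are upper in $\Upsilon$, since two components of weight $k\geq1$ cannot merge within a face. Hence $\reg\Sigma_{k,k}\leq\reg\Upsilon\leq r+2$ by Lemma \ref{ses}(a).
\end{proof}

To \emph{identify} distinct vertices $u$ and $v$ of $H$ means to replace them by one new vertex, adjacent to all of $(N_H(u)\cup N_H(v))\setminus\{u,v\}$. The vertices $u$ and $v$ may or may not be adjacent. We can now prove the central result of the section.

\begin{Theorem}\label{identify}
If $G$ is obtained from $H$ by identifying two vertices, then $\reg_m(G)\leq\reg_m(H)$.
\end{Theorem}

\begin{proof}
Let $u$ and $v$ be identified to $w$, and put $r=\reg_m(H)$. Let $d'$ be a weight on $G$ and $\Delta'=\Delta_{d'}(G)$. By Proposition \ref{formula} it suffices to show that $\reg\Delta'\leq r$. Define a weight $d$ on $H$ by $d_u=d'_w$, $d_v=0$, and $d=d'$ elsewhere. Then $\Delta=\Delta_d(H)$ satisfies $\reg\Delta\leq r$. On $V(H)\setminus\{u,v\}$ consider the complexes
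\[
L_0=(\Delta-v)-u=\Delta'-w,\quad L_1=\lk_{\Delta-v}u,\quad L_2=\lk_\Delta\{u,v\},\quad L_3=\lk_{\Delta'}w.
\]
The components of $G[\tau\cup\{w\}]$ arise from those of $H[\tau\cup\{u,v\}]$ by merging the component of $u$ with that of $v$, if these differ, and adding their weights. Hence $L_0\supseteq L_1\supseteq L_2\supseteq L_3$, and
\[
L_2\setminus L_3=\bigsqcup_{\substack{0\leq a,b\leq k\\ a+b>k}}\Sigma'_{a,b},\qquad\text{where}\quad u*(v*\Sigma'_{a,b})=\Sigma_{a,b}.
\]
By Lemma \ref{key} and \eqref{shift}, $\reg\Sigma'_{a,b}\leq r$. When a member of $L_2\setminus L_3$ is enlarged within this family, neither $a$ nor $b$ decreases. So if the pairs $(a,b)$ are listed by decreasing $a+b$, the unions of initial segments are upper in $L_2\setminus L_3$. Repeated use of Lemma \ref{ses}(a) gives $\reg(L_2\setminus L_3)\leq r$.

Moreover, $L_0\setminus L_1=\partial_u(\Delta-v)$ and $L_1\setminus L_2=\partial_v(\lk_\Delta u)$. By Lemma \ref{dellink}, these two families and $L_0$ have regularity at most $r$. Since
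\[
L_0\setminus L_1\subseteq L_0\setminus L_2\subseteq L_0\setminus L_3=\partial_w\Delta'
\]
is a chain of upper subfamilies, Lemma \ref{ses}(a) gives $\reg\partial_w\Delta'\leq r$. By Lemma \ref{dellink} we conclude that $\reg\Delta'=\max\{\reg L_0,\reg\partial_w\Delta'\}\leq r$.
\end{proof}

\begin{Corollary}\label{subadd}
Let $H_1,\ldots,H_s$ be subgraphs of $G$ with $E(G)=\bigcup_iE(H_i)$. Then, for every $m\geq2$,
\[
\reg_m(G)\leq\reg_m(H_1)+\cdots+\reg_m(H_s).
\]
In particular, Conjecture \ref{conj} is true.
\end{Corollary}

\begin{proof}
Adding isolated vertices, we may assume that $V(H_i)=V(G)$ for all $i$. The right-hand side is the regularity of the disjoint union of the $H_i$. The graph $G$ is obtained from this union by successively identifying the copies of each vertex, so Theorem \ref{identify} applies.
\end{proof}

The inequality is an equality when the $H_i$ are vertex disjoint. Taking the $H_i$ to be the maximal cliques recovers $\reg S/J_G\leq c(G)$. Two further consequences are worth noting. Contracting an edge never increases $\reg S/J_G$, and turning an arbitrary set of vertices into a clique increases it by at most one.

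\section{A zero forcing bound}\label{zero}

Color a set of vertices of $G$ blue, and repeatedly apply the following rule: if a blue vertex has exactly one neighbor which is not blue, then that neighbor becomes blue. The \emph{zero forcing number} $Z(G)$ is the least size of an initial set from which all vertices become blue \cite{AIM}. We work with a dual notion, due to Bre\v sar et al.\ \cite{B}.

\begin{Definition}
A \emph{Z-sequence} of length $\ell$ in $G$ is a sequence $(v_1,u_1),\ldots,(v_\ell,u_\ell)$ of pairs of adjacent vertices such that $u_j\notin N_G[v_i]$ whenever $i<j$. The largest length of a Z-sequence is denoted by $\zeta(G)$. For $\sigma\subseteq V(G)$, we denote by $\zeta(G,\sigma)$ the largest length of a Z-sequence with $u_j\notin N_G[\sigma]$ for all $j$.
\end{Definition}

The number $\zeta(G)=\zeta(G,\emptyset)$ is the Z-Grundy domination number, and by \cite{B} it equals $|V(G)|-Z(G)$. (Isolated vertices, which are excluded in \cite{B}, affect neither side.) Our proofs use only the definition of $\zeta$. The idea of the next lemma is to take links along one connected set at a time.

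\begin{Lemma}\label{grow}
Let $H$ be a graph with a weight $d$, and let $\sigma\in\Delta_d(H)$. Suppose that either $\sigma=\emptyset$, or $H[\sigma]$ is connected and $d(\sigma)\geq1$. Put $\varepsilon(\sigma)=0$ in the first case and $\varepsilon(\sigma)=k-d(\sigma)$ in the second. Then
\[
\reg\lk_{\Delta_d(H)}\sigma\leq k\,\zeta(H,\sigma)+\varepsilon(\sigma).
\]
\end{Lemma}

\begin{proof}
Denote the link by $L$ and the right-hand side by $b(H,\sigma)$. We use induction on $|V(H)|+|V(H)\setminus\sigma|$. If $\sigma=\emptyset$ and $d=0$, then $L$ is a simplex and $\reg L=0$. If $\sigma\neq\emptyset$ and $N_H[\sigma]=\sigma$, then $L=\Delta_d(H-\sigma)$, and by induction $\reg L\leq k\,\zeta(H-\sigma)\leq b(H,\sigma)$.

In the remaining cases we can choose a vertex $v$ such that $d_v\geq1$ if $\sigma=\emptyset$, and $v\in N_H[\sigma]\setminus\sigma$ if $\sigma\neq\emptyset$. Put $\sigma'=\sigma\cup\{v\}$. Since $L-v$ is the link of $\sigma$ in $\Delta_d(H-v)$, induction gives
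\[
\reg(L-v)\leq b(H-v,\sigma)\leq b(H,\sigma).
\]
By Lemma \ref{dellink} we may therefore assume that $\sigma'\in\Delta_d(H)$ and that $v$ is not a cone point of $L$. The set $\sigma'$ is connected and has positive weight, so by induction $\reg\lk_Lv\leq b(H,\sigma')$. By Lemma \ref{dellink} it remains to show that $b(H,\sigma')\leq b(H,\sigma)-1$.

First suppose that $v$ has a neighbor $u\notin N_H[\sigma]$. The pair $(v,u)$ can be placed in front of any sequence counted by $\zeta(H,\sigma')$, so $\zeta(H,\sigma')\leq\zeta(H,\sigma)-1$. Also $\varepsilon(\sigma')\leq\varepsilon(\sigma)+k-1$. The desired inequality follows.

Next suppose that $N_H(v)\subseteq N_H[\sigma]$. If $\sigma=\emptyset$, then $v$ is isolated and hence a cone point, which was excluded. So $\sigma\neq\emptyset$. Adding $v$ to a set $\tau\cup\sigma$ then attaches $v$ to the component containing $\sigma$, and changes nothing else. As $v$ is not a cone point, we must have $d_v\geq1$. Thus $\varepsilon(\sigma')\leq\varepsilon(\sigma)-1$, while $\zeta(H,\sigma')\leq\zeta(H,\sigma)$. This completes the proof.
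\end{proof}

\begin{Theorem}\label{forcing}
Let $G$ be a graph on $n$ vertices. Then $\reg_m(G)\leq(m-1)\zeta(G)$ for every $m\geq2$. In particular,
\[
\reg S/J_G\leq\zeta(G)=n-Z(G).
\]
\end{Theorem}

\begin{proof}
Apply Lemma \ref{grow} with $\sigma=\emptyset$ to every weight, and use Proposition \ref{formula}.
\end{proof}

We now compare this bound with those recalled in the introduction.

\begin{Proposition}\label{compare}
Let $G$ be a graph on $n$ vertices. Then the following hold:
\begin{enumerate}
\item[(a)] $\zeta(G)\leq\eta(G)\leq c(G)$.
\item[(b)] $\zeta(G)\leq p(G)\leq\height J_G$.
\item[(c)] $\zeta(G)\leq a+2b$ if $E(G)$ is covered by $a$ cliques and $b$ stars.
\item[(d)] $\zeta(G)\leq n-\omega(G)+1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $(v_1,u_1),\ldots,(v_\ell,u_\ell)$ be a Z-sequence. By definition, the $v_i$ are distinct, the $u_i$ are distinct, and $u_i=v_j$ forces $i<j$. Hence the $\ell$ edges $\{v_i,u_i\}$ form vertex disjoint paths, and a star contains at most two of them. No clique contains two of them, since $u_j\notin N_G[v_i]$ for $i<j$. This proves (a), (c) and the first inequality of (b). If the vertices of a union of disjoint paths are labeled consecutively along the paths, then the binomials of its edges have pairwise coprime lexicographic leading terms. This gives $p(G)\leq\height J_G$.

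For (d), let $C$ be a clique. If no $v_i$ lies in $C$, then $\ell\leq n-|C|$. Otherwise let $j$ be the first index with $v_j\in C$. Then $v_1,\ldots,v_{j-1},u_{j+1},\ldots,u_\ell$ are $\ell-1$ distinct vertices outside $C$.
\end{proof}

The improvement can be arbitrarily large for all these bounds at once. For $t\geq3$, let $G$ be $K_{t,t}$ with a perfect matching removed. Then $\eta(G)=t(t-1)$ and $p(G)=n-\omega(G)+1=2t-1$, and every cover as in (c) has $a+2b\geq2t$. Any two vertices on one side dominate the other side, so a Z-sequence has at most two of its $v_i$ on each side. Thus $\zeta(G)\leq4$. Since $G$ has an induced path of length four, we get $\reg S/J_G=\zeta(G)=4$.

\section{Graphs attaining the clique bound}\label{equality}

In this section we decide when $\reg S/J_G=c(G)$. From now on $m=2$, so that $k=1$. The answer is phrased in terms of the following multigraph.

\begin{Definition}
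Let $C_1,\ldots,C_c$ be the maximal cliques of $G$. The multigraph $T(G)$ has vertices $0,1,\ldots,c$, and $0$ is called its \emph{root}. Each vertex of $G$ lying in exactly one maximal clique $C_i$ is an edge of $T(G)$ joining $0$ and $i$. Each vertex of $G$ lying in exactly two maximal cliques $C_i$ and $C_j$ is an edge joining $i$ and $j$. The other vertices of $G$ are ignored.
\end{Definition}

Two parallel edges count as a cycle. For a multigraph $T$ with root $0$ and no loop at $0$, let $\Lambda(T)$ be the simplicial complex of all sets of edges which contain no cycle through $0$. An edge lying on no cycle through $0$ is a cone point of $\Lambda(T)$.

Let $W\subseteq V(G)$ be a set of edges of $T(G)$, and let $T_W$ be the multigraph on $0,1,\ldots,c$ with edge set $W$. Two elements of $W$ are adjacent in $G$ exactly when they have a common end other than $0$. So if $d$ is $1$ on the edges at the root and $0$ on the other elements of $W$, then
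\begin{equation}\label{dictionary}
\Delta_d(G[W])=\Lambda(T_W).
\end{equation}

In the next proof we use a theorem of Tutte \cite[Theorem~4.3.1]{Ox}: if $e$ is an element of a connected matroid, then deleting $e$ or contracting $e$ yields a connected matroid. Recall that the cycle matroid of a multigraph is connected if and only if any two edges lie on a common cycle.

\begin{Lemma}\label{rooted}
Let $T$ be a connected multigraph with root $0$, no loop at $0$, and $c$ further vertices. Then $\HH_j(\Lambda(T))=0$ for $j\neq c-1$. If every edge lies on a cycle through $0$, then $\HH_{c-1}(\Lambda(T))\neq0$.
\end{Lemma}

\begin{proof}
We use induction on the number of edges not incident with $0$. If there are none, let $h_i\geq1$ be the number of edges joining $0$ and $i$. Then $\Lambda(T)$ is the join of $c$ discrete sets of sizes $h_i$. Its reduced homology is concentrated in degree $c-1$ and has dimension $\prod_i(h_i-1)$. Both claims follow.

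Otherwise let $e$ be an edge not incident with $0$. If $e$ is a loop or a bridge, then it is a cone point, and the hypothesis of the second claim fails. So assume that $e$ is neither. Then $T-e$ and $T/e$ are connected, $\Lambda(T)-e=\Lambda(T-e)$, and $\lk_{\Lambda(T)}e=\Lambda(T/e)$. By induction and \eqref{les}, we obtain the first claim and an exact sequence
\[
0\to\HH_{c-1}(\Lambda(T-e))\to\HH_{c-1}(\Lambda(T))\to\HH_{c-2}(\Lambda(T/e))\to0.
\]
Suppose that every edge lies on a cycle through $0$, and let $B$ be the block of $T$ containing $e$. It has at least three edges, including one at $0$. By Tutte's theorem, in one of $B-e$ and $B/e$ any two edges lie on a common cycle, and hence every edge lies on a cycle through $0$. The cycles of the other blocks remain cycles in $T-e$ and in $T/e$. So one of $T-e$ and $T/e$ satisfies the hypothesis of the second claim, and the exact sequence gives $\HH_{c-1}(\Lambda(T))\neq0$.
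\end{proof}

\begin{Theorem}\label{classification}
For a graph $G$ with at least one vertex, the following are equivalent:
\begin{enumerate}
\item[(a)] $\reg S/J_G=c(G)$.
\item[(b)] Every vertex of $T(G)$ lies on a cycle through the root.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $c=c(G)$. To prove (b)$\Rightarrow$(a), let $W$ be the set of edges of $T(G)$ which lie on cycles through the root. Then $T_W$ is connected, and Lemma \ref{rooted} and \eqref{dictionary} give $\HH_{c-1}(\Delta_d(G[W]))\neq0$. So $\reg S/J_G\geq c$ by Proposition \ref{formula}. The opposite inequality always holds.

Now assume (a). By Proposition \ref{formula} there are $W\subseteq V(G)$ and $d\in\{0,1\}^W$ such that $\HH_{c-1}(\Delta)\neq0$, where $H=G[W]$ and $\Delta=\Delta_d(H)$. Choose $W$ minimal. Then $\Delta$ has no cone point. For each $v\in W$, minimality and \eqref{les} give $\HH_{c-2}(\lk_\Delta v)\neq0$, so that
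\begin{equation}\label{biglink}
\reg\lk_\Delta v\geq c-1.
\end{equation}
Let $s\geq1$ be the number of maximal cliques of $G$ containing $v$.

Suppose that $d_v=1$. The edges of a sequence counted by $\zeta(H,\{v\})$ lie in different maximal cliques of $G$, none of which contains $v$. So Lemma \ref{grow} gives $\reg\lk_\Delta v\leq c-s$, and \eqref{biglink} forces $s=1$.

Suppose that $d_v=0$. Then $\lk_\Delta v=\Delta_d(H')$, where $H'$ is obtained from $H-v$ by making $N_H(v)$ a clique. The edges of $H'$ are covered by $c-s+1$ cliques. So Lemma \ref{grow} and Proposition \ref{compare}(c) give $\reg\lk_\Delta v\leq c-s+1$, and \eqref{biglink} forces $s\leq2$. If $s=1$, then $v$ is a free vertex of weight zero and hence a cone point. Therefore $s=2$.

Thus $W$ is a set of edges of $T(G)$, and $\Delta=\Lambda(T_W)$ by \eqref{dictionary}. Since there is no cone point, every element of $W$ lies on a cycle through the root. Finally, every maximal clique of $G$ meets $W$. Otherwise $E(H)$ would be covered by $c-1$ cliques, and we would have $\reg\Delta\leq c-1$. This proves (b).
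\end{proof}

In particular, the equality $\reg S/J_G=c(G)$ does not depend on the field. For example, let $G$ be a cycle of length $t\geq4$ with a triangle attached along each edge. Then $T(G)$ is a wheel centered at the root, so $\reg S/J_G=c(G)=t$. For $t=4$ this agrees with the computation reported in \cite[Figure~1]{RSK1}.

\section{Split graphs and the characteristic of the field}\label{split}

Proposition \ref{formula} is exact, but it involves homology. We finish by showing that this cannot be avoided, even for chordal graphs. A graph $G$ is \emph{split} if its vertex set is the disjoint union of a clique $C$ and an independent set $A$. Split graphs are chordal. Let $B$ be the bipartite graph on $V(G)$ formed by the edges between $C$ and $A$. The edge ideal $I(B)=(z_uz_v:\{u,v\}\in E(B))$ is the Stanley--Reisner ideal of the complex $\Ind(B)$ of independent sets of $B$.

\begin{Theorem}\label{splitthm}
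Let $G$ be a connected split graph which is not complete. Then
\[
\reg S/J_G=\reg\Ind(B)+1=\reg I(B).
\]
\end{Theorem}

\begin{proof}
Put $\rho=\reg\Ind(B)$. For the upper bound, let $d\in\{0,1\}^{V(G)}$ and $\Delta=\Delta_d(G)$. A vertex of $A$ of weight zero is a cone point. Deleting it does not change $\reg\Delta$ and does not increase $\rho$, so in proving $\reg\Delta\leq\rho+1$ we may assume that $d=1$ on $A$. Let $Y=\{v\in C:d_v=0\}$ and $\Gamma=\Ind(B[Y\cup A])$.

For a set $\sigma$, at most one component of $G[\sigma]$ meets $C$, and all other components are single vertices. The faces of $\Gamma$ are the sets for which this component is absent or has weight zero. For a vertex $t$ of weight one, let $\Sigma_t$ be the family of faces of $\Delta$ for which this component contains $t$. Then $\Delta\setminus\Gamma$ is the disjoint union of the $\Sigma_t$, each of them is upper in $\Delta$, and
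\begin{equation}\label{pieces}
\Sigma_t=\begin{cases}
t*\Ind\big(B[Y\cup(A\setminus N_G(t))]\big)&\text{if }t\in C,\\
t*\partial_t\Gamma&\text{if }t\in A.
\end{cases}
\end{equation}
By \eqref{shift} and Lemma \ref{dellink}, $\reg\Sigma_t\leq\rho+1$ for all $t$. Since $\reg\Gamma\leq\rho$, Lemma \ref{ses}(a) gives $\reg\Delta\leq\rho+1$. Hence $\reg S/J_G\leq\rho+1$ by Proposition \ref{formula}.

For the lower bound, note that $G$ has an induced path of length two, so $\reg S/J_G\geq2$. We may thus assume that $\rho\geq2$. Choose $W$ such that $\Gamma=\Ind(B[W])$ satisfies $\HH_{\rho-1}(\Gamma)\neq0$. Then $|W\cap A|\geq2$, since otherwise $\Gamma$ is a cone or the disjoint union of a point and a simplex. Let $d$ be $1$ on $A$ and $0$ on $C$, and put $\Delta=\Delta_d(G[W])$. By \eqref{pieces}, applied to $G[W]$, the relative chain complex of $(\Delta,\Gamma)$ is the direct sum over $t\in W\cap A$ of the complexes spanned by $t*\partial_t\Gamma$. The family $\partial_t\Gamma$ consists of the faces of $\Gamma$ outside the star of $t$, and this star is a cone. So each summand has homology $\HH_{\rho-1}(\Gamma)$ in degree $\rho$, and
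\[
\dim H_\rho(\Delta,\Gamma)=|W\cap A|\cdot\dim\HH_{\rho-1}(\Gamma)>\dim\HH_{\rho-1}(\Gamma).
\]
The exact sequence $\HH_\rho(\Delta)\to H_\rho(\Delta,\Gamma)\to\HH_{\rho-1}(\Gamma)$ now shows that $\HH_\rho(\Delta)\neq0$. By Proposition \ref{formula}, $\reg S/J_G\geq\rho+1$.
\end{proof}

Thus every bipartite edge ideal has its regularity realized by a chordal graph. The bipartite graph in the next proof, and the computation of its homology, follow Dalili and Kummini \cite{DK}; see also Nagel and Reiner \cite{NR}.

\begin{Corollary}
There is a chordal graph $G$ on $16$ vertices such that $\reg S/J_G=5$ if $\KK$ has characteristic two, and $\reg S/J_G=4$ otherwise.
\end{Corollary}

\begin{proof}
Let $X$ be the six-vertex triangulation of the real projective plane. Let $C$ be its set of vertices and $A$ its set of ten triangles. Define $G$ by making $C$ a clique and joining each $a\in A$ to the three vertices not in $a$.

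Let $C'\subseteq C$ and $A'\subseteq A$. If one of them is empty, then $\Gamma=\Ind(B[C'\cup A'])$ is a simplex. Otherwise $\Gamma$ is the union of the simplex on $C'$ and the complex $\Gamma'=\bigcup_{a\in A'}\st_\Gamma(a)$, where $\st$ denotes the star. Every intersection of these stars is a cone, so $\Gamma'$ is acyclic by the nerve theorem. The intersection of $\Gamma'$ with the simplex on $C'$ is the subcomplex $X'$ of $X$ generated by the sets $a\cap C'$ with $a\in A'$. By the Mayer--Vietoris sequence, $\HH_j(\Gamma)\cong\HH_{j-1}(X')$.

In characteristic two we have $\HH_2(X)\neq0$, and \eqref{hochster} gives $\reg\Ind(B)=4$. In any other characteristic $\HH_2(X)=0$, and hence $\HH_2(X')=0$ for every subcomplex $X'$. Any two vertices of $X$ span an edge, so taking $A'=A$ and $C'$ a triple which is not a face gives $\HH_1(X')\neq0$. In this case $\reg\Ind(B)=3$. Now apply Theorem \ref{splitthm}.
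\end{proof}

\end{document}
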